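\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\BQ{\mathbb Q}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Multiple roots and real representations]{On multiple roots of the Alexander polynomial and real representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the abelian representation of a knot group attached to a root of the Alexander polynomial on the unit circle need not be a limit of non-abelian representations into $SU(2)$, nor into $SL_2(\BR)$. Both failures occur at once for infinitely many hyperbolic knots. This answers a question of Frohman and Klassen in the negative.
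\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns a question of Frohman and Klassen about the Alexander polynomial $\Delta_K$ of a knot $K\subset S^3$ and the representations of its group $\pi_1(K)$. Let $G$ be one of the groups $SU(2)$ and $SU(1,1)\cong SL_2(\BR)$. For $\omega=e^{i\theta}$ with $0<\theta<2\pi$, let $\rho_\omega:\pi_1(K)\to G$ be the abelian representation that sends a meridian to $\diag(e^{i\theta/2},e^{-i\theta/2})$. We say that $K$ \emph{deforms in $G$ at $\omega$} if $\rho_\omega$ is a limit of non-abelian representations $\pi_1(K)\to G$. This can only happen when $\Delta_K(\omega)=0$, see \cite{Kl}. In 1991, Frohman and Klassen proved that $K$ deforms in both groups at every simple root of $\Delta_K$ on the unit circle \cite{FK}. They asked whether their $SU(2)$ theorem extends to multiple roots (see also the introduction of \cite{He}).

Several partial answers are known. Herald \cite{He} and Heusener and Kroll \cite{HK} proved that $K$ deforms in $SU(2)$ at $\omega$ if the Levine--Tristram signature takes different values on the two sides of $\omega$. For $SL_2(\BR)$, Dunfield and Rasmussen obtained irreducible representations for small knots with non-constant signature function \cite{DR}, and Liu obtained deformations of an abelian representation whenever $\Delta_K$ has a root of odd order on the unit circle \cite{Li}. The real arcs that start at simple roots are a main source of left-orderable Dehn surgeries \cite{CD,HZ}. None of these criteria applies to a root of even order at which the signature does not jump. We show that deformations can fail to exist at such a root; we know of no earlier example of this in $S^3$.

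Let $V$ be a Seifert matrix, that is, a square integer matrix with $\det(V-V^T)=1$, and let $\Delta(t)=\det(tV-V^T)$. The Hermitian matrix
$$H(\theta)=\frac{\omega V-V^T}{\omega-1}=\frac{(1-\omega)V+(1-\bar\omega)V^T}{|1-\omega|^2},\qquad \omega=e^{i\theta},$$
has the Levine--Tristram signature as its signature. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, its eigenvalues $d_j(\theta)$ and an orthonormal basis of eigenvectors $e_j(\theta)$ can be chosen real-analytic in $\theta$. Let $\omega_0=e^{i\theta_0}$ be a root of $\Delta$. For $m\ge1$, let $\sigma_m(\omega_0)$ be the sum of the signs of the leading coefficients of those $d_j$ that vanish at $\theta_0$ to order exactly $m$. Signatures of this kind go back to Levine \cite{Le}. The jump of the signature at $\omega_0$ is $2\sum_{m\text{ odd}}\sigma_m(\omega_0)$.

We prove the following two theorems.

\begin{thm}\label{main}
For every Seifert matrix $V$ there are knots $K_+$ and $K_-$ in $S^3$, both with Seifert matrix $V$, such that the following holds at every root $\omega$ of $\Delta$ on the unit circle.
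\begin{enumerate}
\item If $\sigma_m(\omega)=0$ for all odd $m$, then $K_-$ does not deform in $SU(2)$ at $\omega$, and $K_+$ does not deform in $SU(1,1)$ at $\omega$.
\item If $\sigma_m(\omega)=0$ for all $m$, then neither knot deforms at $\omega$ in either group.
\end{enumerate}
\end{thm}

\begin{thm}\label{hyp}
For every $n\ge1$ there is a hyperbolic knot in $S^3$ with Alexander polynomial $\big(nt^2-(2n-1)t+n\big)^2$, all of whose roots lie on the unit circle, such that no abelian representation of its group into $SU(2)$ or $SL_2(\BR)$ is a limit of non-abelian ones.
\end{thm}

\begin{remark}
a) If $V=V_0\oplus(-V_0)$, then the eigenvalues of $H$ come in pairs $\pm d$, so all $\sigma_m$ vanish. Hence the square of any Alexander polynomial belongs to a knot that deforms at no point of the unit circle, in either group. In particular, roots of every even order occur in counterexamples.

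b) Suppose that the eigenvalues vanishing at $\omega$ to odd order all have the same order. This holds, for example, if $\omega$ has multiplicity at most $3$, or if its multiplicity equals the nullity of $\omega V-V^T$. Theorem \ref{main} then gives a converse to the theorem of Herald and Heusener--Kroll: \emph{every knot with Seifert matrix $V$ deforms in $SU(2)$ at $\omega$ if and only if the signature jumps at $\omega$}. We do not treat the case in which the jump vanishes through cancellation between different odd orders.

c) Theorem \ref{main} also holds for characters. Indeed, suppose that the characters of a sequence of $G$-representations tend to that of $\rho_\omega$, and conjugate so that the meridian is sent to a diagonal matrix $T$ with eigenvalues $e^{\pm i\theta/2}$. If $S\in G$ has upper right entry $b$, then $|\operatorname{tr}[S,T]-2|=4|b|^2\sin^2(\theta/2)$. So the off-diagonal entries tend to $0$, and a subsequence converges to $\rho_\omega$ or to its complex conjugate.
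\end{remark}

Our use of the surgery relation parallels Tran's work on surgeries on the knots $J(2m,2n)$ \cite{Tr}. There the surgery relation is written as a linear equation between the logarithms of the meridian and longitude eigenvalues. The behavior of these logarithms at the ends of a real family of representations then determines slopes for which the equation can be solved. We use equations of this kind as an obstruction. We perform surgeries with coefficients $1/N$ and $-1/N$ on two unknots, and study the logarithmic surgery equations along a hypothetical real family that ends at $\rho_\omega$. They contribute a cubic term, proportional to $N$, whose sign rules the family out. The two unknots link the bands of a Seifert surface in a Borromean pattern; related moves that preserve the Seifert matrix appear in \cite{NS}. The sign is extracted by pairing with a linear vector field, as in a Pohozaev identity.

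\subsection*{Plan of the paper}
Section \ref{groups} constructs the knots and describes their groups. Sections \ref{reps} and \ref{long} expand the group relations and the longitudes near an abelian representation. Section \ref{calc1} reduces the relations to one vector inequality, and Section \ref{calc2} contains the linear algebra needed to contradict it. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Knot groups}\label{groups}

Let $V$ be a Seifert matrix of size $2g$. In this section we assume that $V-V^T$ is a block sum of matrices $\pm\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, which can be arranged by an integral congruence.

\subsection{The Seifert surface}
The standard genus $g$ Seifert surface of the unknot is a disk with $2g$ bands. The cores of the bands form a trivial tangle in the ball complementary to a neighborhood of the disk. Inserting a framed pure braid into the bands keeps this tangle trivial, and adds an arbitrary symmetric integer matrix to the Seifert matrix. We thus obtain a Seifert surface $F$ with the following properties.
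\begin{itemize}
\item The loops $\gamma_1,\dots,\gamma_{2g}$ running once over the bands satisfy $\operatorname{lk}(\gamma_j^+,\gamma_k)=V_{jk}$.
\item The exterior $E$ of $F$ is identified with the exterior of $2g$ vertical strands in $D^2\times[0,1]$. These are the cores of the bands, oriented upwards.
\end{itemize}

The group $\pi_1(\partial E)$ is generated by the meridians $x_j$ and the zero-framed longitudes $l_j$ of the strands. Let $u_j,v_j\in\pi_1(\partial E)$ be the positive and negative push-offs of $\gamma_j$. We fix, once and for all, expressions of $u_j$ and $v_j$ as words in the $x_k$ and $l_k$.

In a neighborhood of $F$, the loop $x_k$ is null-homologous and $l_k$ is homologous to $\gamma_k$. In $E$, the loop $l_k$ is null-homologous and the $x_k$ are dual to the $\gamma_k$ under linking. Therefore
\begin{equation}\label{ab}
[u_j]=[l_j]+\sum_kV_{jk}[x_k],\qquad [v_j]=[l_j]+\sum_kV_{kj}[x_k]\qquad\text{in }H_1(\partial E).
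\end{equation}

\subsection{The surgery curves}
Fix two skew-symmetric integer matrices $B_+$ and $B_-$ of size $2g$. They will be chosen in Section \ref{calc2}. Add two more vertical strands on the right, labeled $+$ and $-$, with meridians $y_+$ and $y_-$. The longitudes of a pure braid on these $2g+2$ strands are words in the free group $\Gamma$ on $x_1,\dots,x_{2g},y_+,y_-$. Let $\Gamma_2\supset\Gamma_3$ be the second and third terms of its lower central series.

For $j<k$ and $\epsilon=\pm$, let $\beta^\epsilon_{jk}$ be the commutator of the two standard pure braid generators that link strand $\epsilon$ with strand $j$ and with strand $k$. This is a Borromean braid, and it becomes trivial if any one of these three strands is deleted. After replacing it by its inverse if necessary, the longitudes of the strands $\epsilon$, $j$ and $k$ are
$$[x_j,x_k],\qquad[x_k,y_\epsilon],\qquad[y_\epsilon,x_j]\pmod{\Gamma_3},$$
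and the other longitudes lie in $\Gamma_3$. This is the usual computation of Milnor's triple linking numbers \cite{Mi}. For braids with vanishing linking numbers, the classes of the longitudes in $\Gamma_2/\Gamma_3$ are additive under composition. Hence the longitudes of
$$\beta=\prod_{\epsilon=\pm}\ \prod_{j<k}(\beta_{jk}^\epsilon)^{(B_\epsilon)_{jk}},$$
where the factors are taken in any fixed order, satisfy
\begin{equation}\label{milnor}
l_\epsilon\equiv\prod_{j<k}[x_j,x_k]^{(B_\epsilon)_{jk}},\qquad
l_j\equiv\prod_{\epsilon=\pm}\prod_k\,[x_k,y_\epsilon]^{(B_\epsilon)_{jk}}\pmod{\Gamma_3}.
\end{equation}
Deleting the last two strands of $\beta$ gives the trivial braid. So
\begin{equation}\label{delete}
\text{the word $l_j$ becomes trivial when we set $y_+=y_-=1$}\qquad(1\le j\le 2g).
\end{equation}

Close up the last two strands of $\beta$ to the right. This creates no new crossings, so the longitudes are given by the same words. After straightening the first $2g$ strands, we obtain two closed curves $c_+,c_-\subset E$. They form an unlink in $S^3$, because deleting the first $2g$ strands of $\beta$ also gives the trivial braid.

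For an integer $N$, perform Dehn surgery on $c_+$ and $c_-$ along the slopes $y_+l_+^{N}$ and $y_-l_-^{-N}$. The resulting manifold is again $S^3$. Let $K_N$ be the image of $\partial F$ in it.

\begin{lemma}\label{group}
The knot $K_N$ has Seifert matrix $V$. Its group is generated by a meridian $t$ together with $x_1,\dots,x_{2g},y_+,y_-$, and the latter elements lie in the commutator subgroup. One has
\begin{equation}\label{rel}
t\,u_j\,t^{-1}=v_j\quad(1\le j\le2g),\qquad y_+l_+^{N}=1,\qquad y_-l_-^{-N}=1.
\end{equation}
\end{lemma}

\begin{proof}
The surface $F$ survives the surgery. Let $E_N$ be its new exterior. The Wirtinger presentation shows that $\pi_1(E_N)$ is generated by the $x_j$ and $y_\pm$, and the last two relations in \eqref{rel} come from the surgery. By \eqref{milnor} each $l_j$ is null-homologous in $E_N$. So \eqref{ab} shows that the Seifert matrix is still $V$.

The knot group is the HNN extension of $\pi_1(E_N)$ in which a meridian $t$ conjugates positive push-offs to negative ones. Loops in $E_N$ have linking number zero with $K_N$, so they lie in the commutator subgroup.
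\end{proof}

\section{Non-abelian representations}\label{reps}

Put $\kappa=-1$ if $G=SU(2)$, and $\kappa=1$ if $G=SU(1,1)$. The Lie algebra of $G$ consists of the matrices
$$(h,z):=\left[\begin{array}{cc}ih&z\\ \kappa\bar z&-ih\end{array}\right],\qquad h\in\BR,\ z\in\BC.$$
We give it the norm $(h^2+|z|^2)^{1/2}$. The bracket is
\begin{equation}\label{bracket}
[(h,z),(h',z')]=\big(2\kappa\im(z\bar z'),\ 2i(hz'-h'z)\big).
\end{equation}

Throughout Sections \ref{reps}--\ref{calc1} we fix $N$ and a sequence of non-abelian representations $\rho:\pi_1(K_N)\to G$ that converges to an abelian representation $\rho_\infty$. We omit the index of the sequence, and we discard finitely many terms whenever convenient. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence and may depend on $N$. In contrast, \emph{the letter $C$ denotes constants that depend only on $V$ and the words $u_j,v_j$}. In particular $C$ does not depend on $N$.

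By Lemma \ref{group}, the matrices $\rho(x_j)$, $\rho(y_\pm)$ and $\rho(l_j)$ tend to the identity. Put
$$T=\rho(t),\qquad X_j=\log\rho(x_j),\qquad Y_\pm=\log\rho(y_\pm),\qquad\Lambda_j=\log\rho(l_j).$$
Let $X$, $Y$ and $\Lambda$ be the corresponding tuples, and let $r=|X|$.

\begin{lemma}\label{expand}
One has
\begin{equation}\label{hnn}
\Ad_T\Big(\sum_kV_{jk}X_k+\Lambda_j+P_j+R_j\Big)=\sum_kV_{kj}X_k+\Lambda_j+P'_j+R'_j,
\end{equation}
where $P_j$ and $P'_j$ are linear combinations of the brackets $[X_k,X_{k'}]$ with coefficients independent of $N$, and
$$|R_j|+|R'_j|\le C\big(r^3+r|\Lambda|+|\Lambda|^2\big).$$
\end{lemma}

\begin{proof}
The first relation in \eqref{rel} gives $\Ad_T\log\rho(u_j)=\log\rho(v_j)$. Apply the Baker--Campbell--Hausdorff formula to the fixed words $u_j$ and $v_j$ in the letters $x_k$ and $l_k$. The linear terms are given by \eqref{ab}. The quadratic terms that involve only $X$ form $P_j$ and $P_j'$. All other terms satisfy the stated bound.
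\end{proof}

\section{Canonical longitudes}\label{long}

We now take logarithms in the two surgery relations.

\begin{lemma}\label{surgery}
One has $r>0$ and
\begin{eqnarray}
Y_\pm&=&\mp N\sum_{j<k}(B_\pm)_{jk}[X_j,X_k]+O(r^3),\label{Y}\\
\Lambda_j&=&\sum_{\epsilon=\pm}\sum_k(B_\epsilon)_{jk}[X_k,Y_\epsilon]+O(r^4).\label{L}
\end{eqnarray}
In particular $Y=O(r^2)$ and $\Lambda=O(r^3)$.
\end{lemma}

\begin{proof}
Let $s=|X|+|Y|$. It is positive, since otherwise the image of $\rho$ would be generated by $T$. By \eqref{milnor},
$$\log\rho(l_\pm)=\sum_{j<k}(B_\pm)_{jk}[X_j,X_k]+O(s^3).$$
Since $N$ is fixed and $s\to0$, the surgery relations give $Y_\pm=\mp N\log\rho(l_\pm)$. Thus $Y=O(s^2)$, and so $s\le2r$. This proves $r>0$ and \eqref{Y}.

The word $l_j$ expresses $\Lambda_j$ as an analytic function of $(X,Y)$ near the origin. By \eqref{milnor}, this function has no linear term, and its quadratic term is the sum in \eqref{L}. By \eqref{delete}, it vanishes when $Y=0$. Hence the remainder is $O(|Y|s^2)=O(r^4)$.
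\end{proof}

As a first consequence we recover the classical necessary condition, which we will need for arbitrary abelian limits.

\begin{lemma}\label{necessary}
Let $1,\tau,\tau^{-1}$ be the eigenvalues of $\Ad\rho_\infty(t)$. Then $\Delta(\tau)=0$.
\end{lemma}

\begin{proof}
Divide \eqref{hnn} by $r$ and pass to a subsequence along which $X/r$ converges. By Lemma \ref{surgery}, the limit is a unit vector in the kernel of $V\otimes\Ad\rho_\infty(t)-V^T\otimes I$. This operator has determinant $\Delta(1)\Delta(\tau)\Delta(\tau^{-1})$. The lemma follows, because $\Delta(1)=1$ and $\Delta$ is symmetric.
\end{proof}

\section{Calculations: The equation near a root}\label{calc1}

Suppose now that $\rho_\infty(t)=\diag(e^{i\theta_0/2},e^{-i\theta_0/2})$ with $0<\theta_0<2\pi$, and let $\omega_0=e^{i\theta_0}$. After conjugating by elements of $G$ that tend to the identity, we may assume that
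$$T=\diag(e^{i\theta/2},e^{-i\theta/2}),\qquad\theta\to\theta_0.$$
Put $\omega=e^{i\theta}$. Then $\Ad_T$ fixes the first coordinate of the Lie algebra and multiplies the second by $\omega$.

Write $X_j=(h_j,z_j)$, and regard $h\in\BR^{2g}$ and $z\in\BC^{2g}$ as column vectors. The matrices $M_\pm=iB_\pm$ are Hermitian. Define the cubic map
$$\Psi(z)=(z^*M_+z)\,M_+z-(z^*M_-z)\,M_-z.$$

\begin{proposition}\label{reduced}
One has $|z|/r\to1$ and
$$\big|H(\theta)z+2\kappa N\,\Psi(z)\big|\le\frac{C}{|\omega_0-1|}\,r^3+o(r^3).$$
\end{proposition}

\begin{proof}
Since $\Lambda=O(r^3)$, Lemma \ref{expand} gives $|R_j|+|R_j'|\le Cr^3+o(r^3)$. The first coordinates in \eqref{hnn} then give $|(V-V^T)h|\le Cr^2+o(r^2)$. As $V-V^T$ is invertible,
\begin{equation}\label{h}
|h|\le Cr^2+o(r^2).
\end{equation}
In particular $|z|/r\to1$.

By \eqref{bracket}, the second coordinates of $P_j$ and $P_j'$ have size at most $C|h|r$. Let $\lambda\in\BC^{2g}$ be the vector of second coordinates of the $\Lambda_j$. The second coordinates in \eqref{hnn}, together with \eqref{h}, give
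\begin{equation}\label{z}
\big|(\omega V-V^T)z+(\omega-1)\lambda\big|\le Cr^3+o(r^3).
\end{equation}

It remains to compute $\lambda$. For a real skew-symmetric matrix $B$ one has
$$2\sum_{j<k}B_{jk}\im(z_j\bar z_k)=z^*(iB)z.$$
So \eqref{Y}, \eqref{bracket} and \eqref{h} give
$$Y_\pm=\big(\mp\kappa N\,z^*M_\pm z,\ 0\big)+O(r^3).$$
For real $c$ we have $[X_k,(c,0)]=(0,-2icz_k)$. Substituting in \eqref{L}, we obtain
$$\lambda=2\kappa N\,\Psi(z)+O(r^4).$$
The proposition follows on dividing \eqref{z} by $|\omega-1|$.
\end{proof}

\section{Calculations: The Hermitian forms}\label{calc2}

The roots of $\Delta$ on the unit circle are not real, since $\Delta(\pm1)$ is odd. Let $\Omega$ be the set of roots $\omega$ on the upper half of the unit circle such that $\sigma_m(\omega)=0$ for all odd $m$. For any root $\omega$, put $U_\omega=\ker(\omega V-V^T)\subset\BC^{2g}$.

\begin{lemma}\label{field}
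Let $\omega_0=e^{i\theta_0}\in\Omega$. There is a continuous family of matrices $A(\theta)$, defined for $\theta$ near $\theta_0$, such that $A_{\omega_0}:=A(\theta_0)$ restricts to an involution of $U_{\omega_0}$ and
\begin{equation}\label{positive}
\re\big((A(\theta)z)^*H(\theta)z\big)\ge0\qquad\text{for all }z\in\BC^{2g}.
\end{equation}
If $\sigma_m(\omega_0)=0$ for all $m$, the family can be chosen so that equality always holds in \eqref{positive}.
\end{lemma}

\begin{proof}
For each $m$ with $\sigma_m(\omega_0)=0$, group the eigenvalues that vanish at $\theta_0$ to order $m$ into pairs whose leading coefficients have opposite signs. We define $A(\theta)$ on the eigenvectors in three cases.

\textit{\underline{Case 1}: $d_j$ and $d_k$ are paired.} The function $-d_j/d_k$ extends to a positive analytic function near $\theta_0$. Put $f_j=e_j$ and $f_k=\sqrt{-d_j/d_k}\,e_k$. Then $f_j^*Hf_j=d_j=-f_k^*Hf_k$ and $f_j^*Hf_k=0$. Let $A$ interchange $f_j$ and $f_k$. For $z=af_j+bf_k$, the number $(Az)^*Hz=d_j(\bar ba-\bar ab)$ has real part zero.

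\textit{\underline{Case 2}: $d_j(\theta_0)=0$ and $d_j$ is not paired.} Then $d_j$ vanishes to even order. Let $Ae_j=\pm e_j$, with the sign of the leading coefficient of $d_j$. For $z=ae_j$ and $\theta$ near $\theta_0$ we get $(Az)^*Hz=|d_j||a|^2\ge0$.

\textit{\underline{Case 3}: $d_j(\theta_0)\ne0$.} Let $Ae_j=0$.

The subspaces considered above are mutually orthogonal and invariant under both $A$ and $H$, so \eqref{positive} follows. Those of Cases 1 and 2 span $U_{\omega_0}$ at $\theta=\theta_0$. If all $\sigma_m(\omega_0)$ vanish, then Case 2 does not occur.
\end{proof}

\begin{lemma}\label{forms}
There are skew-symmetric integer matrices $B_+$ and $B_-$ such that
\begin{equation}\label{lyap}
\re\big((A_\omega\zeta)^*\Psi(\zeta)\big)>0\qquad\text{for all }\omega\in\Omega\text{ and all }\zeta\in U_\omega\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The space $U_\omega$ is the eigenspace of the real matrix $(V-V^T)^{-1}V$ for the eigenvalue $1/(1-\omega)$, and $\overline{U_\omega}=U_{\bar\omega}$. Hence the sum $W=\bigoplus_{\omega\in\Omega}U_\omega$ is direct, and $W\cap\overline W=0$.

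We claim that every Hermitian form on $W$ is the restriction of $iB$ for some real skew-symmetric matrix $B$. Pull the form back by a projection $\BC^{2g}\to W$ whose kernel contains $\overline W$, and let $S$ be the resulting Hermitian matrix. The form with matrix $\overline S$ vanishes on $W\times W$. So $iB=S-\overline S$ has the required property.

For $\zeta\in U_\omega$, write $\zeta=\zeta_++\zeta_-$ with $A_\omega\zeta_\pm=\pm\zeta_\pm$. By the claim, there are real skew-symmetric matrices $B_\pm$ such that
$$\eta^*M_\pm\zeta=\eta_\pm^*\zeta_\pm\qquad\text{for all }\omega\in\Omega\text{ and }\eta,\zeta\in U_\omega.$$
For these matrices, $(A_\omega\zeta)^*\Psi(\zeta)=|\zeta_+|^4+|\zeta_-|^4$, so \eqref{lyap} holds.

By homogeneity, it suffices to check \eqref{lyap} on finitely many unit spheres. It is therefore an open condition on $(B_+,B_-)$. Perturb both matrices to rational ones, and multiply them by a common denominator.
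\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Complex conjugation is an automorphism of $G$. It takes $\rho_\omega$ to the product of $\rho_{\bar\omega}$ with the character that sends a meridian to $-1$. So a knot deforms in $G$ at $\omega$ if and only if it does so at $\bar\omega$, and the orientation of the meridian plays no role. Moreover $\sigma_m(\bar\omega)=(-1)^m\sigma_m(\omega)$, since $H(2\pi-\theta)=\overline{H(\theta)}$. It therefore suffices to treat the roots in $\Omega$, and we may assume that $\Omega$ is not empty.

For each root in $\Omega$, choose a family $A(\theta)$ by Lemma \ref{field}. The conclusions of that lemma are preserved if we replace $V$ by $Q^TVQ$ and $A$ by $Q^{-1}AQ$, where $Q$ is an invertible integer matrix. So we may assume that $V$ has the form required in Section \ref{groups}. Choose $B_\pm$ by Lemma \ref{forms}, and form the knots $K_N$. Let $\delta>0$ be the minimum of the left side of \eqref{lyap} over all $\omega\in\Omega$ and all unit vectors $\zeta\in U_\omega$. It does not depend on $N$.

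Suppose that $K_N$ deforms in $G$ at $\omega_0\in\Omega$. Apply Proposition \ref{reduced} to a sequence of non-abelian representations converging to $\rho_{\omega_0}$. Pass to a subsequence along which $z/r$ tends to a unit vector $\zeta$. Dividing the inequality of the proposition by $r$ gives $H(\theta_0)\zeta=0$, so $\zeta\in U_{\omega_0}$.

Now take the inner product with $A(\theta)z$. We obtain
\begin{equation}\label{paired}
\Big|\re\big((A(\theta)z)^*H(\theta)z\big)+2\kappa N\re\big((A(\theta)z)^*\Psi(z)\big)\Big|\le D\,r^4+o(r^4),
\end{equation}
where
$$D=C\max_{\omega\in\Omega}\frac{\|A_\omega\|}{|\omega-1|}$$
does not depend on $N$. The first term in \eqref{paired} is non-negative by \eqref{positive}. Dividing by $r^4$ and passing to the limit gives
\begin{equation}\label{final}
2\kappa N\re\big((A_{\omega_0}\zeta)^*\Psi(\zeta)\big)\le D.
\end{equation}

Fix an integer $N_0>D/(2\delta)$, and put $K_\pm=K_{\pm N_0}$. For $K_-$ with $G=SU(2)$, and for $K_+$ with $G=SU(1,1)$, we have $\kappa N=N_0$. Then \eqref{final} gives $2N_0\delta\le D$, which is false. This proves (1).

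If all $\sigma_m(\omega_0)$ vanish, then the first term in \eqref{paired} is zero. The same limit now gives $2|N|\delta\le D$ for either value of $\kappa$. This is false for $N=\pm N_0$, and (2) follows. \qed

\section{Proof of Theorem \ref{hyp}}\label{pf2}

Let $f(t)=nt^2-(2n-1)t+n$, the Alexander polynomial of the twist knot $J(2,2n)$. Its discriminant is $1-4n<0$. So $f$ is irreducible over $\BQ$, and its two roots are non-real and lie on the unit circle. Call a knot \emph{rigid} if its Alexander polynomial is $f^2$ and no abelian representation of its group into $SU(2)$ or $SU(1,1)$ is a limit of non-abelian ones.

\begin{lemma}\label{exists}
There is a rigid knot.
\end{lemma}

\begin{proof}
Let $V_0=\left[\begin{smallmatrix}1&1\\0&n\end{smallmatrix}\right]$ and $V=V_0\oplus(-V_0)$. Then $\Delta=f^2$, and all $\sigma_m$ vanish. Let $K_+$ be the knot constructed in Section \ref{pf1}.

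Suppose that an abelian representation $\rho_\infty$ of $\pi_1(K_+)$ is a limit of non-abelian ones. By Lemma \ref{necessary}, $\Ad\rho_\infty(t)$ has a root of $f$ as an eigenvalue. So $\rho_\infty(t)$ is elliptic. Up to conjugation in $G$ and multiplication by the sign character, $\rho_\infty$ is then $\rho_\omega$ for a root $\omega$ of $f$. This contradicts Theorem \ref{main}(2).
\end{proof}

\begin{remark}
In this case the surgery curves can be given explicitly. Write $z=(z',z'')\in\BC^2\oplus\BC^2$, and let $A(\theta)$ interchange $z'$ and $z''$. Equality then holds in \eqref{positive}. Choose $B_\pm$ so that
$$l_\pm\equiv[x_1x_3^{\pm1},\,x_2x_4^{\pm1}]\pmod{\Gamma_3}.$$
Then $q_\pm:=z^*M_\pm z=2\im(w_1\bar w_2)$, where $w=z'\pm z''$, and $(Az)^*\Psi(z)=q_+^2+q_-^2$. If $z\in U_\omega$, then $w$ is a multiple of $(\omega,1-\omega)$, and the ratio of these two entries is not real. So \eqref{lyap} holds, and $K_N$ is rigid for all sufficiently large $|N|$.
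\end{remark}

\begin{lemma}\label{descend}
The group of a rigid satellite knot admits a non-injective epimorphism onto the group of a rigid knot.
\end{lemma}

\begin{proof}
Let $K$ be a rigid satellite knot with companion $J$ and winding number $w\ge0$. Let $K'$ be the knot obtained by replacing the companion with the unknot. Up to units, $\Delta_K(t)=\Delta_{K'}(t)\Delta_J(t^w)$, see \cite{BZ}. Hence $\Delta_{K'}$ is $f^2$, $f$ or $1$.

Abelianizing the subgroup $\pi_1(J)$ gives an epimorphism $\pi_1(K)\to\pi_1(K')$. It is not injective, since $\pi_1(J)$ is non-abelian. Note that pulling back by an epimorphism preserves abelian representations, non-abelian representations and convergence.

\textit{\underline{Case 1}: $\Delta_{K'}=f^2$.} Then $K'$ is rigid, and we are done.

\textit{\underline{Case 2}: $\Delta_{K'}=f$.} The roots of $f$ are simple, so $K'$ deforms in $SU(2)$ at them by \cite{FK}. This contradicts the rigidity of $K$.

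\textit{\underline{Case 3}: $\Delta_{K'}=1$.} Then $\Delta_J(t^w)=f^2$ up to units. The coefficients of $1$ and $t$ in $f^2$ are both non-zero, so $w=1$ and $\Delta_J=f^2$. Let $Z$ be the region between the companion torus and the boundary of the exterior of $K$. Since $w=1$, the inclusion of the companion torus in $Z$ is an isomorphism on first homology. Abelianizing $\pi_1(Z)$ therefore gives a retraction $\pi_1(K)\to\pi_1(J)$, and so $J$ is rigid. The retraction is not injective: $Z$ is not a product, so $\pi_1(Z)$ is a non-abelian subgroup of $\pi_1(K)$.
\end{proof}

Start with the knot of Lemma \ref{exists}, and apply Lemma \ref{descend} for as long as the knot in hand is a satellite. Agol and Liu proved that a knot group surjects onto only finitely many knot groups \cite{AL}. Knot groups are residually finite \cite{Hem}, and hence Hopfian, so no group occurs twice in our sequence. The process therefore stops at a rigid knot that is not a satellite.

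This knot is non-trivial. It is not a torus knot, because the Alexander polynomial of a torus knot has only simple roots. By Thurston's theorem \cite{Th} it is hyperbolic, and Theorem \ref{hyp} is proved. \qed

\end{document}
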